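\documentclass[12pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{citethm}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\HFa}{\widehat{\mathit{HF}}}
\newcommand{\bdy}{\partial}

\begin{document}
\title{Residual towers of Heegaard Floer L-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct closed aspherical $3$-manifolds, with a hyperbolic JSJ piece, whose universal covers are exhausted by L-spaces. That is, each has a tower of finite covers whose fundamental groups intersect trivially and whose reduced Heegaard Floer homology groups all vanish. The covers are branched double covers of alternating links, so none has a left-orderable fundamental group or a co-orientable taut foliation. We also prove a finite version of this result for closed hyperbolic manifolds.
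\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Two results about finite covers lie behind this paper. The first concerns ordinary homology and answers a question of Cooper.

\begin{citethm}[Calegari--Dunfield~\cite{CD}, Boston--Ellenberg~\cite{BE}]\label{thm:CD}
There is a tower of finite covers of closed hyperbolic $3$-manifolds, all of them rational homology spheres, whose injectivity radii tend to infinity.
\end{citethm}

The second concerns Heegaard Floer homology. A rational homology sphere $Y$ is an \emph{L-space} if $\HFa(Y,\mathfrak s)\cong\ZZ$ for every spin$^c$ structure $\mathfrak s$. A \emph{$\ZZ/p$-L-space} is defined in the same way, using coefficients in $\ZZ/p$.

\begin{citethm}[Lidman--Manolescu~\cite{LM}]\label{thm:LM}
Let $p$ be prime. If $Y$ has a regular $p^n$-sheeted cover which is a $\ZZ/p$-L-space, then $Y$ is a $\ZZ/p$-L-space.
\end{citethm}

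Theorem~\ref{thm:LM} belongs to a family of Smith-type results which includes the spectral sequences of Lipshitz and Treumann~\cite{LT} and their extensions~\cite{Large,HLL}. These results bound the Floer homology of a cover from below by that of the base. They do not say whether anything new must eventually appear in the covers.

A \emph{tower} is a sequence $\cdots\to Y_2\to Y_1\to Y_0$ of connected, pointed, finite covers. It is \emph{residual} if $\bigcap_k\pi_1(Y_k)=1$. Equivalently, for any metric pulled back from $Y_0$, the injectivity radius of $Y_k$ at the basepoint tends to infinity, so that the $Y_k$ converge to the universal cover. Theorem~\ref{thm:CD} suggests the following.

\begin{question}\label{q:main}
Can a closed irreducible $3$-manifold which is hyperbolic, or has a hyperbolic JSJ piece, have a residual tower consisting of L-spaces?
\end{question}

Some geometric hypothesis is needed to exclude easy examples, such as the flat Hantzsche--Wendt manifold, an L-space which covers itself by an expanding map. Our main result answers the question for manifolds with a hyperbolic piece.

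\begin{theorem}\label{thm:main}
Let $P\subset\HH^3$ be an ideal right-angled polyhedron. There is a closed, orientable, aspherical $3$-manifold $Y$ such that:
\begin{enumerate}
\item One JSJ piece of $Y$ is a hyperbolic manifold tiled by four copies of $P$.
\item There is a residual tower $\cdots\to Y_1\to Y_0=Y$ in which every $Y_k$ is the branched double cover of a link with a connected alternating diagram.
\end{enumerate}
In particular, every $Y_k$ is an L-space.
\end{theorem}
(The proof is completed in Section~\ref{sec:open}.)

\begin{corollary}\label{cor:LO}
The group $\pi_1(Y)$ is virtually left-orderable, but it has a descending chain of finite-index subgroups, with trivial intersection, none of which is left-orderable. None of the corresponding covers carries a co-orientable taut foliation.
\end{corollary}

The covers $Y_k\to Y$ are not required to be regular, and for these manifolds this cannot be improved:

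\begin{theorem}\label{thm:regular}
For $Y$ as constructed in Theorem~\ref{thm:main}, every residual tower of regular covers of $Y$ contains a manifold with positive first Betti number.
\end{theorem}
(Theorem~\ref{thm:regular} and Corollary~\ref{cor:LO} are proved in Section~\ref{sec:regular}.)

We do not settle Question~\ref{q:main} for closed hyperbolic manifolds. For those we prove only the following finite version, in which the base varies but has bounded volume.

\begin{theorem}\label{thm:hyperbolic}
Let $P$ be an ideal right-angled polyhedron and let $R>0$. There is a finite cover $M'\to M$ of closed hyperbolic L-spaces such that $\operatorname{vol}(M)<4\operatorname{vol}(P)$ and $M'$ contains an embedded ball of radius $R$.
\end{theorem}
(See Section~\ref{sec:hyperbolic}.)

The strategy is as follows. Four copies of $P$ form a cusped manifold $X(P)$. Each cusp has two preferred slopes $y$ and $z$, and filling the cusps along positive combinations of $y$ and $z$ gives the branched double cover of an alternating link. Enlarging $P$ by reflections gives covers of the same kind, and these exhaust $\HH^3$. On the cusps they correspond to sublattices $\langle ay,bz\rangle$. The difficulty is to close off the cusps once, in a way which survives infinitely many such covers, remains alternating, and can itself be unwrapped completely. A solid torus does not work, because it survives only finitely many sublattices.

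We use instead the twisted $I$-bundle over the Klein bottle, attached with a shear of some weight $m$. It survives the sublattice $\langle ay,bz\rangle$ whenever $b$ is odd and divides $am$, and the new weight is $am/b$. So unwrapping $z$ uses up factors of the weight, while unwrapping $y$ supplies new ones. We attach several of these caps to a product $S\times S^1$ with $S$ planar. Genus zero covers of $S$ then spread the cost of any odd $b$ over many caps, using at most one factor of $3$ from each and leaving others untouched. This makes it possible to repeat the construction indefinitely.

Several ingredients are known. Exhausting hyperbolic space by reflecting right-angled polyhedra goes back to Scott~\cite{Scott} and Agol~\cite{Agol}. Guo~\cite{Guo} applies reflection doubling to the manifolds $X(P)$, whose construction he credits to Erokhovets, to obtain cofinal towers with vanishing homology torsion. Building covers one JSJ piece at a time is the method of Hempel~\cite{Hempel}, and the twisted $I$-bundle over the Klein bottle was used to construct L-spaces by Boyer, Gordon and Watson~\cite{BGW}. Non-residual towers of hyperbolic rational homology spheres were found by Baker, Boileau and Wang~\cite{BBW}. The contribution here is a class of closed L-spaces with enough covers inside the class to detect every element of the fundamental group.

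Section~\ref{sec:review} recalls the relation between plane graphs, Dehn fillings and alternating links, and introduces the caps. Section~\ref{sec:pieces} constructs covers of each kind of piece. Section~\ref{sec:towers} assembles them and proves the theorems.

\section{Review of branched double covers of alternating links}\label{sec:review}
Floer homology, orderability and foliations enter only through the following results.

\begin{citethm}\label{thm:alt}
Let $Y$ be the double cover of $S^3$ branched along a link with a connected alternating diagram. Then $Y$ is an L-space~\cite[Section 3]{OS-double}, the group $\pi_1(Y)$ is not left-orderable~\cite{BGW}, and $Y$ has no co-orientable taut foliation~\cite{OS-genus,Bowden,KR}.
\end{citethm}

The rest of this section is a form of the Montesinos trick~\cite{Mon}, arranged so that it behaves well under covers.

\subsection{Checkerboard manifolds}
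A \emph{frame} on a torus $T$ is an ordered pair of slopes $(y,z)$ meeting once. If $T$ is a boundary component of an oriented $3$-manifold, we orient $y$ and $z$ so that $y\cdot z=1$. This determines them up to a common sign. A slope $py+qz$ is \emph{positive} if $pq>0$. A gluing of two framed boundary tori is \emph{aligned} if it reverses orientation and matches the slopes $y$ and the slopes $z$. Thus it sends $(y,z)$ to $\pm(y,-z)$.

A cover $T'\to T$ has \emph{type $(a,b)$} if it corresponds to the subgroup $\langle ay,bz\rangle$, where $a,b\geq1$. We give $T'$ the lifted orientation and the frame $(ay,bz)$. Types multiply under composition.

Let $D\subset S^2$ be a connected $4$-valent graph, with its regions colored black and white in checkerboard fashion. Let $B_D$ be a ball bounded by $S^2$, truncated at the vertices of $D$. Each truncation face is a rectangle with two black and two white sides. Define
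\[
X(D)=\bigl(B_D\times(\ZZ/2)^2\bigr)/\!\sim,
\]
where copies whose labels differ by $(1,0)$ are glued along the black faces and copies whose labels differ by $(0,1)$ are glued along the white faces. There is one boundary torus for each vertex of $D$. We frame it by taking $y$ parallel to the white sides and $z$ parallel to the black sides. Translation by $(1,0)$ reverses orientation and preserves these slopes, so it does not matter how $X(D)$ is oriented.

The quotient of $X(D)$ by $(1,1)$ is $S^3$ minus a ball around each vertex of $D$, and the quotient map is branched along the edges of $D$.

\begin{lemma}\label{lem:crossing}
Filling every boundary torus of $X(D)$ along $y+z$ gives the branched double cover of a link with a connected alternating diagram.
\end{lemma}
\begin{proof}
Put a crossing in one of the deleted balls. Upstairs this is a Dehn filling, along the preimage of an arc joining two opposite endpoints of the crossing. This slope meets $y$ and $z$ once each. The two possible crossings are mirror images, so they give the two slopes $y\pm z$. Any two of the balls are related by an orientation-preserving homeomorphism respecting $S^2$, its two sides and the coloring. So the crossings which give $y+z$ all have the same type with respect to the coloring, and the diagram alternates.
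\end{proof}

\begin{lemma}\label{lem:sum}
Let $v\in D$ and $v'\in D'$ be vertices, with $D'\setminus v'$ connected. An aligned gluing of $X(D)$ to $X(D')$ along the corresponding tori gives $X(D'')$ for a connected graph $D''$, compatibly with the remaining frames.
\end{lemma}
\begin{proof}
Form the connected sum of the two copies of $(S^3,S^2)$ at $v$ and $v'$, matching edges and colors. The resulting graph $D''$ is obtained from $D$ by replacing $v$ with a connected graph, so it is connected. The gluing of spheres lifts to an aligned gluing of tori. Up to isotopy there are two aligned gluings, and they differ by the covering involution of $X(D')$.
\end{proof}

\subsection{Necklaces, solid tori and caps}
A \emph{necklace} is a cycle of $k\geq3$ vertices with every edge doubled. For a necklace, $B_D$ is the product of a truncated $k$-gon with an interval. So $X(D)=S\times S^1$, where $S$ is a sphere with $k$ holes. If the bigons are white then $y$ is the circle factor and the slopes $z$ form $\bdy S$. If they are black, the roles of $y$ and $z$ are exchanged.

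Let $N$ be the orientable $I$-bundle over the Klein bottle, so
\[
\pi_1(N)=\langle s,t\mid sts^{-1}=t^{-1}\rangle,\qquad \pi_1(\bdy N)=\langle s^2,t\rangle.
\]
The manifold $N$ is Seifert fibered over a disk with two cone points of order $2$, with regular fiber $s^2$. Its rational longitude is $t$.

\begin{definition}
Let $T$ be a framed boundary torus of an oriented $3$-manifold, and let $m\geq 1$. A \emph{cap of weight $m$} on $T$ is a copy of $N$ attached so that
\[
s^2=z,\qquad t=y+mz.
\]
\end{definition}
Only the two slopes matter, because $s\mapsto s^{-1}$ and $t\mapsto t^{-1}$ are realized by homeomorphisms of $N$.

\begin{lemma}\label{lem:positive}
Each of the following operations on a framed boundary torus is a composition of aligned gluings of necklace manifolds, each attached along a single torus, and fillings along $y+z$:
\begin{enumerate}
\item Dehn filling along a positive slope.
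\item Attaching a cap of weight $m\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Attach to $T$ a necklace manifold with fiber $z$, and fill its other tori along positive slopes $p_iy_i+q_iz$. The attached manifold is Seifert fibered over a disk, with fiber $z$ and cone orders $p_i$. Let $y_0$ be the curve $y$ on its own boundary. In rational homology, $y_0=-\sum y_i=(\sum q_i/p_i)z$. An aligned gluing changes the relative sign of $y$ and $z$, so in the frame of $T$ the rational longitude has direction
\begin{equation}\label{eq:longitude}
y+\Bigl(\sum q_i/p_i\Bigr)z.
\end{equation}

Using the two slopes $y+z$ and $py+qz$, we get a solid torus with meridian $py+(p+q)z$. Exchanging the colors gives $(p+q)y+qz$. Part (1) follows from the Euclidean algorithm.

For (2), use $2y+z$ twice and $y+z$ a further $m-1$ times. The attached manifold is $N$, with $s^2=z$, and $t=y+mz$ by~\eqref{eq:longitude}.
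\end{proof}

\section{Covers of the pieces}\label{sec:pieces}
A path in a manifold, with its ends on the boundary, is \emph{essential} if it is not homotopic rel endpoints into the boundary. Equivalently, its lifts to the universal cover join distinct boundary components.

\subsection{Trees of reflections}\label{sec:trees}
Let $Q$ be an ideal polygon in $\HH^2$, together with all of its sides, or an ideal right-angled polyhedron in $\HH^3$, together with the faces of one checkerboard color. In either case the chosen faces are pairwise disjoint in hyperbolic space, and each ideal vertex lies on exactly two of them. The reflections in these faces generate a free product of copies of $\ZZ/2$, whose Cayley graph $\mathcal T$ is a tree. Call a vertex of $\mathcal T$ even or odd according to its word length.

If $r,r'$ are the two generators at an ideal vertex $v$ of $Q$, each coset $g\langle r,r'\rangle$ spans a line in $\mathcal T$. We call this line the \emph{row} of the ideal point $gv$. Two distinct rows have at most one edge in common.

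For a finite subtree $\sigma\subset\mathcal T$ containing $1$, put $Q_\sigma=\bigcup_{g\in\sigma}gQ$. This is built by repeatedly gluing a copy of $Q$ along a whole face. Gluing two right-angled polyhedra along a common face gives a convex right-angled polyhedron. So $Q_\sigma$ is again an ideal polygon or an ideal right-angled polyhedron. Its ideal vertices correspond bijectively to the rows $L$ which meet $\sigma$, and the number of copies of $Q$ at such a vertex is the number $|L\cap\sigma|$ of vertices of $\sigma$ on $L$.

\begin{definition}
A finite subtree $\sigma\ni1$ is \emph{saturated} if it contains every neighbor of each of its even vertices.
\end{definition}

\begin{lemma}\label{lem:odd}
If $\sigma$ is saturated and a row $L$ meets $\sigma$, then $|L\cap\sigma|$ is odd.
\end{lemma}
\begin{proof}
The intersection is a path, and neither of its ends is an even vertex.
\end{proof}

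\subsection{Polyhedral pieces}
Let $P$ be an ideal right-angled polyhedron. Its $1$-skeleton $D$ is $4$-valent. Fix a checkerboard coloring and write $X(P)=X(D)$. We call this a \emph{polyhedral piece}.

Let $W(P)$ be the reflection group of $P$, and let $\epsilon\colon W(P)\to(\ZZ/2)^2$ send the black reflections to $(1,0)$ and the white ones to $(0,1)$. The interior of $X(P)$ is the hyperbolic manifold $\HH^3/\ker\epsilon$. At a cusp, $y$ is the product of the two black reflections and $z$ is the product of the two white ones.

For a subtree $\sigma$ of either color, $P_\sigma$ inherits a coloring, and $W(P_\sigma)$ has index $|\sigma|$ in $W(P)$. The two maps $\epsilon$ agree, so there is a cover $X(P_\sigma)\to X(P)$ of degree $|\sigma|$. The torus belonging to a row $L$ has type $(|L\cap\sigma|,1)$ if $\sigma$ is black, and type $(1,|L\cap\sigma|)$ if $\sigma$ is white.

Call a cover $X(P')\to X(P)$ \emph{odd} if it is a composition of such covers and each boundary torus has type $(a,b)$ with $b$ odd. By Lemma~\ref{lem:odd}, black subtrees and saturated white subtrees give odd covers.

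\begin{lemma}\label{lem:poly-type}
Let $T$ be a boundary torus of $X(P)$ and let $a\geq1$.
\begin{enumerate}
\item There is an odd cover in which the preimage of $T$ is connected of type $(a,1)$, and every other boundary torus has type $(a',1)$ for some $a'$.
\item For each odd $b$, there is an odd cover in which some component of the preimage of $T$ has type $(a,b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take $a$ consecutive vertices, including $1$, of the black row of $T$.

For (2) we may assume $b\geq3$. In the white row of $T$, take a path through $1$ with $b$ vertices and odd ends. Add all neighbors of its even vertices. This saturated subtree gives a cover containing a torus of type $(1,b)$ over $T$. Now apply (1) to that torus.
\end{proof}

\begin{lemma}\label{lem:exhaust}
Any finite set of tiles $gP$, $g\in W(P)$, is contained in a polyhedron $P'$ for which $X(P')\to X(P)$ is an odd cover with all boundary types of the form $(2^i,3^j)$.
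\end{lemma}
\begin{proof}
Suppose $P'$ has the stated form, and a tile outside $P'$ meets it along a face of the tile. If that face is black, double $P'$ across its face containing it. The types of this step are $(1,1)$ and $(2,1)$. If the face is white, add the reflections of $P'$ in all of its white faces. The types of this step are $(1,1)$ and $(1,3)$. In both cases the tile is absorbed. Every tile is joined to $P$ by a finite gallery, so the result follows by induction.
\end{proof}

\begin{lemma}\label{lem:poly-sep}
Every essential path in $X(P)$ has a lift, to some odd cover, whose ends lie on different boundary tori.
\end{lemma}
\begin{proof}
A lift of the path to $\HH^3$ joins horospheres at two distinct ideal vertices of the tiling. By Lemma~\ref{lem:exhaust} we can make both of them vertices of $P'$. Distinct vertices of $P'$ give distinct boundary tori of $X(P')$.
\end{proof}

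\subsection{Product pieces}
A \emph{product piece} is a manifold $S\times S^1$, where $S$ is a compact connected planar surface with at least three boundary circles. Its tori are framed so that $y$ is the circle factor and $z$ lies in $\bdy S$. A connected planar cover $S'\to S$ and the $a$-fold cover of $S^1$ give a cover by another product piece. A circle of $\bdy S'$ which covers with degree $b$ gives a torus of type $(a,b)$.

We need two kinds of planar cover. The first absorbs an odd degree at one boundary circle, using only degrees $1$ and $3$ elsewhere.

\begin{lemma}\label{lem:three}
Let $c_0,c_1,c_2$ be distinct boundary circles of $S$, and let $b$ be odd. There is a connected planar cover $S'\to S$ of degree $b$ in which the preimage of $c_0$ is connected, the circles over $c_1$ and $c_2$ have degree $1$ or $3$, and all other boundary circles have degree $1$.
\end{lemma}
\begin{proof}
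For $1\leq i\leq(b-1)/2$, let $\tau_i$ be the $3$-cycle $(2i-1,2i,2i+1)$. Let $\pi_1$ be the product of the $\tau_i$ with $i$ odd, and $\pi_2$ the product of those with $i$ even. Each is a product of disjoint cycles. Give $c_1$, $c_2$ and $c_0$ the monodromies $\pi_1$, $\pi_2$ and $(\pi_1\pi_2)^{-1}$, and give the other circles trivial monodromy. The action is transitive, so the cover is connected. If it has genus $g$ and there are $n$ circles over $c_0$, the Riemann--Hurwitz formula gives
\[
2-2g=2b-(b-1)-(b-n)=1+n.
\]
Hence $g=0$ and $n=1$.
\end{proof}

The second kind separates boundary components of the universal cover $\widetilde S$.

\begin{lemma}\label{lem:planar-sep}
Let $L_0,\dots,L_n$ be distinct boundary lines of $\widetilde S$, and let $M\geq1$. There is a finite planar cover $S'\to S$, covered by $\widetilde S$, such that all boundary degrees are odd and the $L_i$ map to distinct circles of $\bdy S'$ whose degrees are coprime to $M$.
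\end{lemma}
\begin{proof}
Regard the interior of $S$ as the double of an ideal polygon $Q$, so that the boundary lines of $\widetilde S$ are the rows of Section~\ref{sec:trees}. The double of $Q_\sigma$ is a planar cover of $S$. Its boundary circles correspond bijectively to the rows $L$ meeting $\sigma$, and have degrees $|L\cap\sigma|$. By Lemma~\ref{lem:odd}, it is enough to find a saturated $\sigma$ with each $|L_i\cap\sigma|$ positive and coprime to $M$.

Begin with the ball of odd radius $\rho$ about $1$, which is saturated. Choose $\rho$ so large that the ball of radius $\rho-1$ meets every $L_i$ and contains every $L_i\cap L_j$ with $i\neq j$. An end $x$ of $L_i\cap\sigma$ then lies on no other $L_j$. Add to $\sigma$ the next vertex of $L_i$ beyond $x$, which is even, together with all its neighbors. The new subtree is saturated, and $|L_i\cap\sigma|$ has increased by $2$. Any other $L_j$ containing a new vertex would pass through $x$, so the other intersections are unchanged. By repeating this step we can make each $|L_i\cap\sigma|$ equal to any sufficiently large odd number.
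\end{proof}

\subsection{Caps}
For a cover $T'\to T$ of type $(a,b)$, the deck group $\pi_1(T)/\langle ay,bz\rangle$ acts simply transitively on each fiber. We write this action additively.

\begin{lemma}\label{lem:cap}
Let $N$ be a cap of weight $m$ on $T$. Let $T'\to T$ have type $(a,b)$, where $b$ is odd and divides $am$.
\begin{enumerate}
\item The cover $T'\to T$ extends to a cover $N'\to N$ by a cap of weight $am/b$.
\item Suppose also that $\gcd(b,m)=1$. Let $\nu$ be an essential path in $N$, and let $x,x'\in T'$ lie over its initial and final points. The extension can be chosen so that the lift of $\nu$ starting at $x$ ends at $x'+iy$ for some $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $b$ is odd, $\langle s^b,t^a\rangle$ is a Klein bottle group of index $ab$. The corresponding cover $N'$ is a copy of $N$, with boundary subgroup
\[
\langle s^{2b},t^a\rangle=\langle bz,\;ay+amz\rangle=\langle ay,bz\rangle.
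\]
In the lifted frame, $(s^b)^2=bz$ and $t^a=(ay)+\frac{am}{b}(bz)$. This proves (1).

For (2), fix an identification of $\bdy N'$ with $T'$ over $T$, and let $e(x)$ be the endpoint of the lift of $\nu$ starting at $x$. Closing up $\nu$ in $T$ gives an element of $s\cdot\pi_1(T)$, which conjugates $t$ to $t^{-1}$. Hence $e(x+t)=e(x)-t$. If we change the identification by the deck transformation $jt$, the endpoint becomes
\[
e(x+jt)-jt=e(x)-2jy-2jm\,z.
\]
As $2m$ is invertible modulo $b$, the $z$-coordinate of this point can be made arbitrary.
\end{proof}

\section{Towers of L-spaces}\label{sec:towers}
We start with Theorem~\ref{thm:hyperbolic}, whose short proof shows why solid tori are not enough for Theorem~\ref{thm:main}.

\subsection{Closed hyperbolic manifolds}\label{sec:hyperbolic}
\begin{proof}[Proof of Theorem~\ref{thm:hyperbolic}]
By Lemma~\ref{lem:exhaust}, choose $P'$ containing a ball of radius $R+1$, with all boundary types of the form $(2^i,3^j)$. Let $M_n$ be obtained by filling each torus of $X(P)$ along $2^ny+3^nz$. For large $n$, on a torus of type $(2^i,3^j)$ this curve lifts to a closed curve of slope $2^{n-i}y'+3^{n-j}z'$, where $(y',z')$ is the lifted frame. So the cover extends over the solid tori to an unbranched cover $M_n'\to M_n$.

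All the filling slopes are positive. By Lemmas~\ref{lem:crossing}, \ref{lem:sum} and~\ref{lem:positive} and Theorem~\ref{thm:alt}, both manifolds are L-spaces. By Thurston's hyperbolic Dehn surgery theorem~\cite{Thurston}, for large $n$ they are hyperbolic and $\operatorname{vol}(M_n)<\operatorname{vol}X(P)=4\operatorname{vol}(P)$. Moreover $M_n'$ converges geometrically to the interior of $X(P')$, which contains the interior of $P'$. Thus $M_n'$ eventually contains an embedded ball of radius $R$.
\end{proof}

\begin{remark}
A cover of type $(a,b)$ extends over a solid torus with meridian $py+qz$ only if $a\mid p$ and $b\mid q$. This is why the base in Theorem~\ref{thm:hyperbolic} depends on $R$.
\end{remark}

\subsection{Capped manifolds}
\begin{definition}\label{def:capped}
A \emph{capped manifold} is a closed, connected, oriented $3$-manifold, decomposed along tori into polyhedral pieces, product pieces and caps, such that:
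\begin{enumerate}[label=(C-\arabic*)]
\item The dual graph is a tree, and there is at least one polyhedral piece.
\item\label{C:glue} Each torus has a product piece on one side. On the other side there is either a polyhedral piece, attached by an aligned gluing, or a cap of some weight $m\geq1$.
\item\label{C:spare} Each product piece carries at least three caps whose weights are divisible by $3$.
\end{enumerate}
\end{definition}

The boundary tori of the polyhedral pieces are called \emph{inner tori}. They cut the manifold into \emph{blocks}. A block is either a polyhedral piece or a \emph{product block}, meaning a product piece together with its caps.

Every piece is aspherical with incompressible boundary. So a capped manifold is aspherical, its pieces and blocks are $\pi_1$-injective, and its polyhedral pieces are hyperbolic JSJ pieces.

\begin{proposition}\label{prop:alt}
A capped manifold is the branched double cover of a link with a connected alternating diagram.
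\end{proposition}
\begin{proof}
Start with one polyhedral piece and add the other pieces one at a time, following the tree. By Lemma~\ref{lem:positive}, this amounts to a sequence of aligned gluings of manifolds $X(D')$, followed by fillings along $y+z$. Each $D'$ is a necklace or the $1$-skeleton of a polyhedron, so it stays connected when a vertex is removed. Apply Lemmas~\ref{lem:sum} and~\ref{lem:crossing}.
\end{proof}

\begin{example}\label{eg:base}
Given $P$, attach to each boundary torus of $X(P)$ a product piece whose surface is a four-holed sphere. Put caps of weight $3$ on all remaining tori. This is the manifold $Y$ of Theorem~\ref{thm:main}. When $P$ is the regular ideal octahedron, the diagram given by Proposition~\ref{prop:alt} has $108$ crossings.
\end{example}

A finite cover $Y'\to Y$ of a capped manifold is \emph{admissible} if the lifted decomposition, orientation and frames make $Y'$ a capped manifold, with each piece of the same kind as the piece it covers. Compositions of admissible covers are admissible.

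\subsection{Extending covers}
We now show that covers of single pieces can be completed to admissible covers. Fix a capped manifold $Y$, an inner torus $T$, and one of the two pieces $Q$ adjacent to $T$.

\begin{definition}
An \emph{end of type $(a,b)$ for $(T,Q)$} is a compact connected manifold $E$, glued together from covers of pieces of $Y$ by isomorphisms of the covers of their boundary tori, with the following properties. The boundary $\bdy E$ is a single torus. It lies in a cover of $Q$ and covers $T$ with type $(a,b)$. The dual graph of $E$ is a tree, each piece is of the same kind as the piece it covers, \ref{C:glue} holds for the interior tori, and \ref{C:spare} holds for all product pieces.
\end{definition}

The image of $E$ in $Y$ need not stay on one side of $T$.

\begin{proposition}\label{prop:ends}
For every $(T,Q)$, every $a\geq 1$ and every odd $b\geq1$, there is an end of type $(a,b)$.
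\end{proposition}
\begin{proof}
We treat three cases in order, each for all pairs $(T,Q)$ to which it applies.

\emph{Step 1: $b=1$.} We use induction on the number of pieces in the component of $Y\setminus T$ containing $Q$. If $Q$ is polyhedral, take the cover from Lemma~\ref{lem:poly-type}(1). If $Q$ is a product piece, unwrap its circle factor $a$ times and extend over its caps by Lemma~\ref{lem:cap}(1). This multiplies their weights by $a$, so \ref{C:spare} persists. In both cases the preimage of $T$ is connected. Every other boundary torus has type $(a',1)$ and covers an inner torus $T_1\neq T$ of $Q$. The far side of $T_1$ has fewer pieces, so we can attach an end there by induction.

\emph{Step 2: $Q=S\times S^1$ is a product piece and $b\geq3$.} Let $c_0\subset\bdy S$ correspond to $T$. By \ref{C:spare} there are circles $c_1,c_2,c_3$ carrying caps with weights divisible by $3$. Take the cover of $S$ from Lemma~\ref{lem:three}, times the $a$-fold cover of $S^1$. There is one torus over $T$, of type $(a,b)$. The tori over $c_1$ and $c_2$ have type $(a,1)$ or $(a,3)$, and all others have type $(a,1)$. So Lemma~\ref{lem:cap}(1) extends the cover over all the caps. Over $c_3$ there are $b\geq3$ caps, each with weight $a$ times the original weight, so \ref{C:spare} holds. Close off the remaining inner tori by Step~1.

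\emph{Step 3: $Q$ is polyhedral.} Take the odd cover from Lemma~\ref{lem:poly-type}(2), and select a torus of type $(a,b)$ over $T$. Every other boundary torus, including any other lift of $T$, has type $(a',b')$ with $b'$ odd. The piece of $Y$ on its far side is a product piece, so it can be closed off by Step~1 or Step~2.
\end{proof}

\subsection{Opening loops}\label{sec:open}
\begin{proposition}\label{prop:block}
Let $Y$ be a capped manifold and $\gamma$ an essential path in one of its blocks. There is an admissible cover of $Y$ in which some lift of $\gamma$ has its ends on different inner tori.
\end{proposition}
\begin{proof}
If the block is polyhedral, take the odd cover from Lemma~\ref{lem:poly-sep}, and attach an end to each of its boundary tori by Proposition~\ref{prop:ends}. The result is a closed connected manifold with a local homeomorphism to $Y$, and it is an admissible cover.

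Now suppose the block consists of $A=S\times S^1$ and its caps. Homotope $\gamma$ rel endpoints to cross the boundaries of the caps as few times as possible. Then
\[
\gamma=u_0\,\nu_1\,u_1\cdots\nu_r\,u_r,\qquad r\geq0,
\]
where each $u_i$ is an essential path in $A$ and each $\nu_i$ is an essential path in a cap, of weight $m_i$ say. The same cap may occur several times.

The projection of $u_i$ to $S$ is essential. We choose lifts $\tilde u_i$ of these projections to $\widetilde S$ so that $\tilde u_i$ runs from a boundary line $L_i$ to a boundary line $L_{i+1}$, and $L_0,\dots,L_{r+1}$ are all distinct. This is possible by induction on $i$. Indeed, the stabilizers of distinct boundary lines intersect trivially, so translating one lift by the stabilizer of $L_i$ gives infinitely many choices for $L_{i+1}$.

Apply Lemma~\ref{lem:planar-sep} to these lines, with $M=m_1\cdots m_r$. We get a planar cover $S'$, distinct circles $c_0',\dots,c_{r+1}'\subset\bdy S'$, and images $u_i'$ of the $\tilde u_i$, with $u_i'$ running from $c_i'$ to $c_{i+1}'$. Let $a$ be three times the least common multiple of all the boundary degrees of $S'$, and let $A'=S'\times S^1$ cover the circle factor $a$ times. Each boundary torus of $A'$ has type $(a,b)$, with $b$ odd and $3b\mid a$. So the cover extends over every cap by Lemma~\ref{lem:cap}(1), and every new weight is divisible by $3$.

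We choose the extensions at $c_1',\dots,c_r'$ in order. Lift $u_0$ to a path in $A'$ over $u_0'$. Suppose the lift of $\gamma$ has been followed up to a point of $c_i'\times S^1$. By Lemma~\ref{lem:cap}(2), we can attach the cap there so that the lift of $\nu_i$ ends over the initial point of $u_i'$. The lift of $u_i$ then lies over $u_i'$ and ends on $c_{i+1}'\times S^1$. These choices do not interfere with one another, because the $c_i'$ are distinct.

Attach the other caps arbitrarily, and close off the inner tori by Proposition~\ref{prop:ends}. In the resulting admissible cover, our lift of $\gamma$ runs from $c_0'\times S^1$ to the different torus $c_{r+1}'\times S^1$.
\end{proof}

\begin{proposition}\label{prop:loop}
Let $Y$ be a capped manifold and $1\neq g\in\pi_1(Y,p)$. There is a pointed admissible cover $(Y',p')\to(Y,p)$ with $g\notin\pi_1(Y',p')$.
\end{proposition}
\begin{proof}
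Let $K\subset\pi_1(Y)$ consist of the loops all of whose lifts to all admissible covers are closed. Since we are free to choose $p'$, it is enough to show that $K=1$.

Suppose not. As $K$ is normal, we may put the basepoint on an inner torus $T$. The group $\pi_1(T)$ is a cusp subgroup of the adjacent hyperbolic piece, so it contains no nontrivial normal subgroup of the fundamental group of that piece. Hence there is a loop $\gamma$ representing an element of $K\setminus\pi_1(T)$.

Up to homotopy write $\gamma=\gamma_1\cdots\gamma_n$, where each $\gamma_i$ lies in a block and has its ends on inner tori, with $n$ as small as possible. Consecutive segments lie in different blocks, since otherwise they could be merged. Each segment is essential: if $n>1$ an inessential one could be absorbed into a neighbor, and if $n=1$ this is the condition $\gamma\notin\pi_1(T)$. Both properties pass to every lift of $\gamma$ in an admissible cover.

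Call a segment \emph{returning} if its ends lie on the same torus. Lifts of a non-returning segment are non-returning. If some segment is returning, Proposition~\ref{prop:block} gives an admissible cover in which one of its lifts is not. Extend that lift to a lift of the whole path. This reduces the number of returning segments. After at most $n$ such steps, we obtain an admissible cover and a lift of $\gamma$ with no returning segments.

The tori met by this lift form a non-backtracking sequence of edges in the dual graph of the blocks. That graph is a tree, so the first and last tori are different. The lift is therefore not closed, which contradicts $\gamma\in K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y_0$ be any capped manifold, for instance the one in Example~\ref{eg:base}. Enumerate the nontrivial elements $g_1,g_2,\dots$ of $\pi_1(Y_0)$. Suppose the pointed capped manifold $Y_{k-1}$ has been constructed. If $g_k\notin\pi_1(Y_{k-1})$, put $Y_k=Y_{k-1}$. Otherwise use Proposition~\ref{prop:loop} to find an admissible cover $Y_k\to Y_{k-1}$ with $g_k\notin\pi_1(Y_k)$. The resulting tower is residual. By Proposition~\ref{prop:alt}, each $Y_k$ is the branched double cover of a link with a connected alternating diagram, and by Theorem~\ref{thm:alt} it is an L-space.
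\end{proof}

\subsection{Regular covers and orderability}\label{sec:regular}
\begin{proof}[Proof of Theorem~\ref{thm:regular}]
The argument applies to any capped manifold $Y$. Let $Y'\to Y$ be a finite regular cover with $b_1(Y')=0$. The graph dual to the preimage of the inner tori is then a tree with at least one edge. A leaf of this tree is a cover $B'$ of some block $B$, with $\bdy B'$ connected. Polyhedral pieces have more than one boundary torus, so $B$ is a product block.

The cover $B'\to B$ is regular and the preimage of the torus $\bdy B$ is connected. So $\pi_1(\bdy B)$ surjects onto its deck group, which is therefore abelian. It follows that $\pi_1(Y')$ contains the normal closure of $[\pi_1(B),\pi_1(B)]$. This subgroup is nontrivial, since $\pi_1(B)$ contains a nonabelian free group.

In a tower of regular covers with $b_1=0$, some block $B$ arises in this way for infinitely many terms. Such a tower is not residual.
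\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LO}]
By Theorem~\ref{thm:alt}, the groups $\pi_1(Y_k)$ from Theorem~\ref{thm:main} are not left-orderable and the manifolds $Y_k$ have no co-orientable taut foliations. On the other hand, $\pi_1(Y)$ is residually finite~\cite{Hempel}, so by Theorem~\ref{thm:regular} some finite cover of $Y$ has positive first Betti number. A closed, orientable, irreducible $3$-manifold with positive first Betti number has left-orderable fundamental group~\cite{BRW}.
\end{proof}

\end{document}
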